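\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\EST}{\mathtt{EST}}
\newcommand{\EVAL}{\mathtt{EVAL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Certified Hardness vs.\ Randomness by Unique Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a language $\cL$ in linear space and a constant $\eps>0$. Pyne, Raz and Zhan (FOCS 2023) showed that every randomized logspace algorithm has a deterministic logspace simulation that either returns the right answer or prints a circuit of size less than $2^{\eps m}$ for $\cL$ on inputs of length $m=\Theta(\log n)$.

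We give a short and elementary proof of this theorem. Our main observation is that there is a logspace next-bit predictor such that every string of a suitable length $O(\log^2 n)$ either lets us derandomize the computation or has $95\%$ of its bits predicted correctly. With so accurate a predictor, the circuit can be built by unique decoding of Reed--Solomon codes. The proof uses no XOR lemma, list decoding, combinatorial designs or expanders.
\end{abstract}

\section{Introduction}

Klivans and van Melkebeek~\cite{KM02} derandomized logspace under the assumption that linear space requires circuits of exponential size. Pyne, Raz and Zhan~\cite{PRZ23} showed that the resulting algorithm need not trust the assumption: whenever it cannot produce the right answer, it can produce a counterexample. Their main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.1]{PRZ23}}]\label{thm:main}
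Fix a language $\cL$ decidable in linear space and a constant $\eps>0$, and let $\cA$ be the assumption that at no input length $m$ does $\cL$ have a circuit of size less than $2^{\eps m}$. From any randomized logspace algorithm $R$ computing a function $f:\zo^*\to\zo$ one can explicitly construct a deterministic logspace algorithm $D$ that, on each input $x$ of length $n$, does one of two things:
\begin{enumerate}
\item It outputs $f(x)$.
\item It announces that $\cA$ is false, and prints a provably correct circuit of size less than $2^{\eps m}$ for $\cL$ on inputs of length $m$, for some $m=\Theta(\log n)$.
\end{enumerate}
\end{theorem}

In their proof, a failed derandomization yields a next-bit predictor that is right with probability $1/2+1/\mathrm{poly}(n)$. Most of the work goes into turning this small advantage into an exact circuit. That takes four reconstruction procedures, each implemented in deterministic logspace: for the Nisan--Wigderson generator~\cite{NW94}, the Goldreich--Levin theorem~\cite{GL89}, the derandomized XOR lemma~\cite{IW97}, and the Reed--Muller code. These in turn use designs, small-bias spaces, expander walks, averaging samplers and parallel linear algebra.

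We avoid this work by starting from a much better predictor. Nisan's simulation of randomized logspace~\cite{Nis94} looks for $O(\log n)$ good hash functions, testing each in logspace given the earlier ones. Its only excess use of space is to store them. We cut each hash function into a constant number of \emph{blocks} of $O(\log n)$ bits, in such a way that at every stage at most $N^{1/40}$ of the $N$ possible blocks fail the test.

Now take any read-only string with forty times as many blocks as we need. Scan it, keeping the blocks that pass the test and \emph{skipping} those that fail. This costs one bit of memory per block, so it fits in logspace. If enough blocks are kept, we can derandomize. If not, almost every block lies in a very small set determined by the blocks before it, and a majority vote over that set predicts almost all of its bits.

We apply this to strings read along axis-parallel lines of the low-degree extension of $\cL$. If none of them derandomizes the computation, then most values of the extension can be predicted from the preceding values along any axis. Following Ta-Shma, Zuckerman and Safra~\cite{TZS06}, we then compute the extension by sliding a curve along the axes and correcting errors after each move. The errors lie within the unique decoding radius, so the logspace algorithm never has to run the decoder. It only counts errors, and leaves the decoding to the circuit that it prints.

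The proof below is self-contained apart from textbook facts: the simulation of Turing machines by circuits, the composition of logspace algorithms, and Bertrand's postulate.

\subsection{Related Work}

Deterministic reconstruction was developed further by Doron, Pyne and Tell~\cite{DPT24}, by Li, Pyne and Tell~\cite{LPT24}, and by Doron, Pyne, Tell and Williams~\cite{DPTW25}; see the survey~\cite{PT26}. In particular, \cite{DPTW25} derives predictors from Nisan's generator and gives a low-space reconstruction for the Shaltiel--Umans generator. These works achieve efficiency guarantees that Theorem~\ref{thm:main} does not need. To our knowledge, their reconstructions all start from predictors of small advantage, and so require hardness amplification or list decoding.

A recent preprint of OpenAI~\cite{Ope26} announces that $\mathsf{L}=\mathsf{BPL}$, which implies Theorem~\ref{thm:main} with the first outcome on every input. That argument is far more involved: it combines a hierarchy of matrix corrections, mixing bounds from property~(T), and a recursive estimator. We make no use of it.

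Our ingredients have the following sources. The generator and the idea of testing its hash functions are Nisan's~\cite{Nis92,Nis94}; we refine the test by the method of conditional expectations. The closest precursor of Section~\ref{sec:predict} is Pyne's catalytic algorithm~\cite{Pyn24}, which reads hash functions from a given string and exploits the short descriptions of those that fail. Prediction by majority vote is the halving algorithm of online learning (see~\cite{Lit88}). The strings and the reconstruction in Section~\ref{sec:recon} are adapted from the extractor of~\cite{TZS06}, with random curves as in Shaltiel and Umans~\cite{SU05}. That a weak form of unpredictability can replace the XOR lemma was shown by Sudan, Trevisan and Vadhan~\cite{STV01}, by way of pseudoentropy and extractors. What we add is Lemma~\ref{lem:predict}, which gets a nearly perfect predictor by skipping bad blocks, and the resulting proof of Theorem~\ref{thm:main}.

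We do not address the other results of~\cite{PRZ23}: the universal derandomizer, the black-box sampler, and reconstruction from an arbitrary weak predictor.

\section{Preliminaries}

We write $[N]=\{0,\ldots,N-1\}$. Randomized logspace algorithms halt on every sequence of coins and err with probability at most $1/3$. Circuits have fan-in two. Throughout, $w$ is a power of two, and
\[
\ell=\log_2 w,\qquad k=400,\qquad b=k\ell,\qquad W=40b^2 .
\]

\begin{definition}
A \textbf{program} of size $w$ is a map $B:[w]\times\zo\to[w]$, together with a start state and an accepting state in $[w]$. We write $B[v,s]$ for the state reached from $v$ by reading the string $s$. We write $\E[B]$ for the probability that $w$ uniform bits lead from the start state to the accepting state.
\end{definition}

\begin{definition}
A function $P:\zo^{<W}\to\zo$ \textbf{predicts} the string $z=z_0\cdots z_{W-1}$ if $P(z_0\cdots z_{i-1})\neq z_i$ for at most $W/20$ positions $i\in[W]$.
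\end{definition}

We recall two standard facts. The first is the tableau construction (see~\cite[Chapter 6]{AB09}).

\begin{proposition}\label{prop:tableau}
Fix a deterministic Turing machine with one output bit. Given $T\geq N$, one can print in space $O(\log T)$ a circuit of size $O(T^2)$ that agrees with the machine on every $N$-bit input on which it halts within $T$ steps.
\end{proposition}

\begin{proposition}[Berlekamp--Welch~\cite{WB86,GS92}]\label{prop:BW}
Let $q$ be prime. Suppose $y:\F_q\to\F_q$ differs at fewer than $q/4$ points from a polynomial $\rho$ of degree less than $q/2$. Then $\rho$ can be computed from $y$ in time $q^{O(1)}$.
\end{proposition}
\begin{proof}
Solve a linear system to find polynomials $U,V$, not both zero, with $\deg U<q/4$, $\deg V<3q/4$, and $V(t)=y(t)U(t)$ for all $t$. A solution exists: let $U$ be the product of $X-t$ over the error points $t$, and let $V=\rho U$. For any solution, $V-\rho U$ has degree less than $3q/4$ and more than $3q/4$ roots. Hence $V=\rho U$, so $U\neq0$ and $\rho=V/U$.
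\end{proof}

\section{Derandomization from Unpredictable Strings}\label{sec:predict}

The main result of this section is the following lemma. We prove it in two stages, and then combine it with the reconstruction of Section~\ref{sec:recon} to obtain Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:predict}
There are deterministic algorithms $\EST$ and $P$, running in space $O(\log w)$, such that for every program $B$ of size $w\geq 2k^2$ and every $z\in\zo^W$, either
\begin{enumerate}
\item $\EST(B,z)$ is a number within $1/w$ of $\E[B]$; or
\item $\EST(B,z)=\bot$, and the function $P_B=P(B,\cdot)$ predicts $z$.
\end{enumerate}
\end{lemma}

\subsection{Testing a Hash Function Row by Row}

Fix $B$. Let $\K$ be the field with $w$ elements, represented by $\ell$-bit strings using an irreducible polynomial found by exhaustive search. A \emph{block} is an element of $\K^k=\zo^b$. For matrices $H_1,\ldots,H_\ell\in\K^{k\times k}$, Nisan's generator $G_i:\K^k\to\zo^{2^i}$ is defined by concatenation:
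\[
G_0(y)=\text{the first bit of }y,\qquad G_i(y)=G_{i-1}(y)\,G_{i-1}(H_iy).
\]
Define the stochastic matrix $M_i$ by $M_i[v,v']=\Pr_y[B[v,G_i(y)]=v']$. Then $M_0$ is the transition matrix of $B$, and $\E[B]$ is the (start, accept) entry of $M_0^w$.

We want $M_i\approx M_{i-1}^2$, and we pass from one to the other a row of $H_i$ at a time. For $0\leq j\leq k$ let
\[
M_{i,j}[v,v']=\Pr_{y,y'}\big[B[v,G_{i-1}(y)\,G_{i-1}(y')]=v'\big].
\]
Here $y\in\K^k$ is uniform, the first $j$ coordinates of $y'$ are those of $H_iy$, and the other $k-j$ coordinates of $y'$ are uniform and independent. Thus $M_{i,0}=M_{i-1}^2$ and $M_{i,k}=M_i$. The matrix $M_{i,j}$ depends only on $H_1,\ldots,H_{i-1}$ and the first $j$ rows of $H_i$.

\begin{definition}
Let $\sigma$ be a sequence of fewer than $k\ell=b$ blocks. Use them, in order, as the rows of $H_1,H_2,\ldots$, and suppose the first unfilled row is row $j$ of $H_i$. A block $a$ is \textbf{good for $\sigma$} if, with $a$ in that row, every entry of $M_{i,j}-M_{i,j-1}$ has absolute value at most $\eta=1/(kw^3)$. Otherwise $a$ is \textbf{bad for $\sigma$}.
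\end{definition}

Given read-only access to $B$ and $\sigma$, goodness can be tested in space $O(\log w)$. Indeed, for bits $\beta_1,\ldots,\beta_i$, position $\sum_s\beta_s2^{s-1}$ of $G_i(y)$ holds the first bit of $H_1^{\beta_1}\cdots H_i^{\beta_i}y$, which we compute by applying one matrix at a time. Each entry of $M_{i,j}$ is then computed exactly by enumerating $y$ and $y'$.

\begin{lemma}\label{lem:sound}
If each of the $b$ rows of $H_1,\ldots,H_\ell$ is good for the sequence of rows before it, then every entry of $M_\ell-M_0^w$ has absolute value less than $1/w$.
\end{lemma}
\begin{proof}
Let $\|\cdot\|$ denote the largest $\ell_1$-norm of a row. Summing over $j$ gives $\|M_i-M_{i-1}^2\|\leq kw\eta=w^{-2}$. For stochastic matrices $X,Y$, the identity $X^2-Y^2=X(X-Y)+(X-Y)Y$ gives $\|X^2-Y^2\|\leq2\|X-Y\|$. By induction, $\|M_i-M_0^{2^i}\|\leq(2^i-1)w^{-2}$. Take $i=\ell$.
\end{proof}

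Next we show that very few of the $w^{400}$ blocks are bad.

\begin{lemma}\label{lem:few}
For every sequence $\sigma$ of fewer than $b$ blocks, at most $w^{10}$ blocks are bad for $\sigma$.
\end{lemma}
\begin{proof}
Let row $j$ of $H_i$ be the first unfilled row, and fix states $v,v'$. In the experiment defining $M_{i,j-1}[v,v']$, let $\phi(y,\xi)$ be the probability of reaching $v'$ conditioned on $y$ and on $y'_j=\xi$. Put $\psi(y,\xi)=\phi(y,\xi)-\E_{\xi'}\phi(y,\xi')$, so that $|\psi|\leq1$ and $\E_\xi\psi(y,\xi)=0$. If the row is filled with $a$, then the $(v,v')$ entry of $M_{i,j}-M_{i,j-1}$ is
\[
\Delta(a)=\E_y\,\psi(y,a\cdot y).
\]
If $y,\tilde y\in\K^k$ are linearly independent and $a$ is uniform, then $a\cdot y$ and $a\cdot\tilde y$ are independent and uniform. Such pairs contribute zero to the second moment, so
\[
\E_a\Delta(a)^2=\E_{y,\tilde y}\,\E_a\big[\psi(y,a\cdot y)\,\psi(\tilde y,a\cdot\tilde y)\big]
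\leq\Pr_{y,\tilde y}[y,\tilde y\text{ are linearly dependent}]\leq\frac{1+w}{w^k}.
\]
Hence $\sum_a\Delta(a)^2\leq2w$, and at most $2w/\eta^2$ blocks have $|\Delta(a)|>\eta$. Summing over the $w^2$ pairs $(v,v')$, the number of bad blocks is at most $2w^3/\eta^2=2k^2w^9\leq w^{10}$.
\end{proof}

\subsection{Predicting the Skipped Blocks}

\begin{proof}[Proof of Lemma~\ref{lem:predict}]
The estimator is Algorithm~\ref{alg:est}. It does not copy $\sigma$ to its work tape. It stores $40b=O(\log w)$ bits that mark which blocks were kept, and reads those blocks from $z$ when needed. So it runs in space $O(\log w)$. By Lemma~\ref{lem:sound}, any number it returns is within $1/w$ of $\E[B]$.

\begin{algorithm}[ht]
\caption{$\EST(B,z)$}\label{alg:est}
\DontPrintSemicolon
Cut $z$ into $40b$ blocks, and let $\sigma$ be the empty sequence.\;
\ForEach{block $a$ of $z$, from left to right}{
  If $a$ is good for $\sigma$, \emph{keep} it by appending it to $\sigma$. Otherwise \emph{skip} it.\;
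  If $\sigma$ has $b$ blocks, \Return the (start, accept) entry of $M_\ell$.\;
}
\Return $\bot$.\;
\end{algorithm}

The predictor is given a prefix of $z$, consisting of some complete blocks and a remainder $\tau$ of fewer than $b$ bits. It runs the same scan on the complete blocks to obtain $\sigma$, and outputs $0$ if $\sigma$ reaches length $b$. Otherwise it enumerates the \emph{candidates}: the blocks that begin with $\tau$ and are bad for $\sigma$. It outputs the bit that follows $\tau$ in the majority of them, or $0$ in case of a tie. This also takes space $O(\log w)$.

Suppose $\EST(B,z)=\bot$, and consider a skipped block. At its first position there are at most $w^{10}$ candidates, by Lemma~\ref{lem:few}. The block itself remains a candidate throughout, and each mistake eliminates at least half of the candidates. So $P_B$ makes at most $10\ell$ mistakes on this block. Fewer than $b$ blocks are kept, and each accounts for at most $b$ mistakes. The total is at most
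\[
40b\cdot10\ell+b\cdot b=2b^2=W/20.\qedhere
\]
\end{proof}

\subsection{Refuting the Hardness Assumption}

In Section~\ref{sec:recon} we prove the following theorem. It applies when
\begin{equation}\label{eq:large}
w\geq\max\big\{W^d,\ d\,(20d+20)^{2d+2}\big\}.
\end{equation}
For fixed $d\geq1$ this holds for all large $w$, because $W=O(\log^2w)$. It also implies $w\geq2k^2$.

\begin{theorem}\label{thm:recon}
There is an absolute constant $C$ such that for every fixed $d\geq1$ there are two deterministic algorithms, running in space $O(\log w)$, with the following behavior. Let $B$ be a program whose size $w$ satisfies~\eqref{eq:large}, and let $g:\zo^{d\ell}\to\zo$ be given by its truth table.
\begin{enumerate}
\item Given $g$, the first algorithm lists a set $Z_g\subseteq\zo^W$.
\item Given $g$ and $B$, if $P_B$ predicts every string in $Z_g$, the second algorithm prints a circuit of size at most $w^C$ that computes $g$.
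\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an integer $d>C/\eps$. On input $x$, let $B$ be the program whose states are the configurations of $R$ on $x$ and two absorbing states, accept and reject. Each step reads one coin, and each halting configuration leads to the appropriate absorbing state. Add dummy states so that the size $w$ is a power of two satisfying~\eqref{eq:large}, with $\log w=\Theta(\log n)$. Since $R$ always halts, no run repeats a configuration. Hence $\E[B]$ is the acceptance probability of $R$ on $x$.

Let $m=d\ell=\Theta(\log n)$, and let $g$ be the characteristic function of $\cL$ on $\zo^m$. Both $B$ and the truth table of $g$ are computable in space $O(\log n)$.

The algorithm $D$ runs $\EST(B,z)$ for each $z\in Z_g$. If some run returns a number, that number is within $1/w<1/6$ of $\E[B]$, and $D$ obtains $f(x)$ by comparing it with $1/2$. Otherwise, by Lemma~\ref{lem:predict}, $P_B$ predicts every string in $Z_g$. Then $D$ announces that $\cA$ is false, and uses Theorem~\ref{thm:recon} to print a circuit for $g$ of size at most $w^C<w^{\eps d}=2^{\eps m}$. As a composition of a constant number of logspace algorithms, $D$ runs in space $O(\log n)$.
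\end{proof}

\section{Reconstruction by Unique Decoding}\label{sec:recon}

We prove Theorem~\ref{thm:recon} in three steps:
\begin{enumerate}
\item[(a)] We extend $g$ to a polynomial $p$, and use $P_B$ to predict $4/5$ of the values of $p$.
\item[(b)] We find one curve all of whose translates contain few mispredicted points.
\item[(c)] We compute $p$ anywhere by sliding this curve along the axes.
\end{enumerate}

\subsection{Predicting the Low-Degree Extension}

Let $q$ be the least prime above $w^2$, so that $q<2w^2$. Let $\F=\F_q$, identified with $[q]$, and let $e_1,\ldots,e_d$ be the unit vectors of $\F^d$. Regard $g$ as a function on $[w]^d\subseteq\F^d$, and define
\[
p(u)=\sum_{a\in[w]^d}g(a)\prod_{j=1}^d\ \prod_{s\in[w]\setminus\{a_j\}}\frac{u_j-s}{a_j-s}.
\]
This polynomial agrees with $g$ on $[w]^d$ and has total degree less than $dw$. The formula evaluates it in space $O(\log w)$.

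For $\alpha\in\F$ and $r\in\zo^{2\ell+1}$, let $\ip{\alpha}{r}$ be the inner product modulo $2$ of $r$ with the binary representation of $\alpha$. If $\alpha\neq\beta$, then $\ip{\alpha}{r}=\ip{\beta}{r}$ for exactly half of all $r$. The set $Z_g$ consists of the strings
\[
z(j,u,r)=\big(\ip{p(u+ie_j)}{r}\big)_{i\in[W]},\qquad 1\leq j\leq d,\quad u\in\F^d,\quad r\in\zo^{2\ell+1}.
\]
It can be listed in space $O(\log w)$.

We turn $P_B$ into a predictor $Q:\F^W\to\F$ for field elements. Let $Q(\alpha_1,\ldots,\alpha_W)$ be the least $\beta\in\F$ that maximizes the score
\[
\Pr_{i\in[W],\,r}\Big[P_B\big(\ip{\alpha_i}{r},\ip{\alpha_{i-1}}{r},\ldots,\ip{\alpha_1}{r}\big)=\ip{\beta}{r}\Big],
\]
where for $i=0$ the argument of $P_B$ is empty. Given $B$, the function $Q$ is computable by enumeration in space $O(\log w)$, and hence in time $w^{O(1)}$. These two bounds do not depend on $d$. The set of points mispredicted in direction $j$ is
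\[
S_j=\big\{u\in\F^d:\ Q\big(p(u-e_j),p(u-2e_j),\ldots,p(u-We_j)\big)\neq p(u)\big\}.
\]

\begin{lemma}\label{lem:symbols}
If $P_B$ predicts every string in $Z_g$, then $|S_j|\leq q^d/5$ for every $j$.
\end{lemma}
\begin{proof}
Let $\delta(u)$ be the probability, over $i\in[W]$ and $r$, that $P_B$ errs at position $i$ of $z(j,u-ie_j,r)$. The bit in that position is $\ip{p(u)}{r}$. So on input $p(u-e_j),\ldots,p(u-We_j)$, the score of $p(u)$ is $1-\delta(u)$, and the score of any other element is at most $1/2+\delta(u)$. Therefore $u\in S_j$ implies $\delta(u)\geq1/4$.

When $u$ is uniform, $u-ie_j$ is uniform and independent of $(i,r)$. The hypothesis thus gives $\E_u\delta(u)\leq1/20$, and the lemma follows from Markov's inequality.
\end{proof}

\subsection{Choosing a Curve}

\begin{definition}
A \textbf{curve} is a map $c:\F\to\F^d$ whose coordinates are polynomials of degree at most $2d+1$. It is \textbf{safe} if for every $u\in\F^d$ and every $j$, fewer than $q/4$ values $t\in\F$ satisfy $u+c(t)\in S_j$.
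\end{definition}

\begin{lemma}\label{lem:curve}
If $|S_j|\leq q^d/5$ for every $j$, then a safe curve exists.
\end{lemma}
\begin{proof}
Let $s=d+1$, and choose the coefficients of $c$ uniformly. By interpolation, the points $c(t)$ are uniform and $2s$-wise independent. Fix $u$ and $j$, and let $X_t$ be the indicator of $u+c(t)\in S_j$ minus its mean.

Expand $\E[(\sum_tX_t)^{2s}]$. A term in which some index occurs exactly once has expectation zero. Every other term involves at most $s$ distinct indices. There are at most $q^ss^{2s}$ such terms, each of absolute value at most $1$. If the safety condition fails for $(u,j)$, then $\sum_tX_t\geq q/4-q/5=q/20$. By Markov's inequality, this has probability at most
\[
\frac{q^ss^{2s}}{(q/20)^{2s}}=\frac{(20s)^{2s}}{q^{d+1}}.
\]
There are $dq^d$ pairs $(u,j)$, and $d(20s)^{2s}<q$ by~\eqref{eq:large}. A union bound completes the proof.
\end{proof}

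\subsection{Sliding the Curve}

Fix a safe curve $c$. For $u\in\F^d$, let
\[
\Gamma(u)=\big(p(u+c(t))\big)_{t\in\F}.
\]
This vector lists the values of a polynomial in $t$ of degree less than $d(2d+1)w$, which is less than $q/2$ by~\eqref{eq:large}. The \emph{initial table} is the list of the vectors $\Gamma(u)$ for $u\in[W]^d$.

\begin{lemma}\label{lem:slide}
There are a Turing machine and a constant $C'$, both independent of $d$, with the following property. Given $d$, $B$, a safe curve $c$, the initial table, and a point $a\in[w]^d$, the machine outputs $g(a)$ within $w^{C'}$ steps.
\end{lemma}
\begin{proof}
A \emph{move} computes $\Gamma(u)$ from $\Gamma(u-e_j),\ldots,\Gamma(u-We_j)$, as follows. For each $t\in\F$, apply $Q$ to the $t$-th entries of these $W$ vectors. The result is $p(u+c(t))$ unless $u+c(t)\in S_j$. Since $c$ is safe, fewer than $q/4$ of the results are wrong, and Proposition~\ref{prop:BW} recovers $\Gamma(u)$ exactly.

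For $j=0,\ldots,d$ we define a procedure $\EVAL_j$ that computes $\Gamma(u)$ whenever $u_{j+1},\ldots,u_d\in[W]$. The procedure $\EVAL_0$ reads the initial table. For $j\geq1$, the procedure $\EVAL_j$ calls $\EVAL_{j-1}$ on the $W$ points obtained from $u$ by setting its $j$-th coordinate to $0,\ldots,W-1$. It then makes moves in direction $j$, for the coordinate values $W,\ldots,q-1$ in turn. This gives $\Gamma$ on the whole line through $u$ in direction $j$, and in particular at $u$. The machine runs $\EVAL_d$ on $a-c(0)$ and outputs the entry at $t=0$, which is $p(a)=g(a)$.

By~\eqref{eq:large} we have $d\leq W^d\leq w$. So the machine makes at most $dW^dq\leq2w^4$ moves, and at most $w$ lookups in a table of at most $2w^3$ field elements. Each move or lookup takes time $w^{O(1)}$, with an exponent independent of $d$.
\end{proof}

\subsection{Putting the Pieces Together}

\begin{proof}[Proof of Theorem~\ref{thm:recon}]
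We have already seen how to list $Z_g$. Suppose that $P_B$ predicts every string in it. By Lemmas~\ref{lem:symbols} and~\ref{lem:curve}, a safe curve exists. A curve is described by $d(2d+2)$ field elements, which is $O(\log w)$ bits. Membership in $S_j$ is decidable in space $O(\log w)$ from $B$ and $g$. The second algorithm can therefore try all curves, check the definition of safety by counting, and keep the first safe one.

It then prints the circuit that Proposition~\ref{prop:tableau} gives for the machine of Lemma~\ref{lem:slide}, with every input other than $a$ replaced by a constant. Each of these constants is a bit of $d$, $B$, $c$ or a value of $p$, and so is computable in space $O(\log w)$. The circuit has size at most $w^C$ for an absolute constant $C$.

By Lemma~\ref{lem:slide}, the circuit computes $g$ on every input. The only property of the predictor and the curve used there is safety, which the algorithm has verified before printing. The circuit is thus certified to be correct.
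\end{proof}

\end{document}
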